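\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline\partial}
\newcommand{\dbarstar}{\overline\partial^*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sump}{\mathop{{\sum}'}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\begin{document}

\title[Spectral stability and complex curves]{Spectral Stability of the $\dbar$-Neumann Laplacian: A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded pseudoconvex domains in $\C^n$ with continuous boundary on which the $\dbar$-Neumann Laplacian is spectrally stable. The $\dbar$-Neumann operators converge in norm under every pseudoconvex perturbation of the domain if and only if the first Dirichlet eigenvalues of complex curves tend to infinity as the curves approach the boundary. This is also equivalent to a potential theoretic condition that extends Catlin's property $(P)$. In $\C^2$, we show that complex curves determine exactly the best constant in H\"ormander's estimate for the pseudoconvex subdomains of an open set, and that our condition characterizes compactness on smooth domains whose weakly pseudoconvex points have measure zero.
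\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The spectrum of the $\dbar$-Neumann Laplacian $\Box_q$ on a bounded pseudoconvex domain $\Omega\subset\C^n$ reflects the complex geometry of the boundary. A central problem is to say in terms of $\partial\Omega$ when this spectrum is discrete, that is, when the $\dbar$-Neumann operator $N_q=\Box_q^{-1}$ is compact. Catlin's property $(P)$ is sufficient (\cite{Catlin84, Straube97}), and so is McNeal's property $(\widetilde P)$ (\cite{McNeal02}). Property $(P)$ is also necessary for compactness of $N_1$ on convex domains (\cite{FuStraube98}) and on smooth Hartogs domains in $\C^2$ (\cite{ChristFu05}). In general the converse to Catlin's theorem is false: Wang, Yuan, and Zhang \cite{WYZ} recently found a smooth bounded pseudoconvex domain in $\C^3$ with compact $N_1$ and an analytic disc in its boundary. A general criterion of \c{S}ahuto\u{g}lu \cite{Sahutoglu} is expressed through the quadratic form of $\Box_q$ itself.

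Fu and Zhu \cite{FuZhu} asked how the variational eigenvalues $\lambda^q_k(\Omega)$ behave when $\Omega$ is perturbed through pseudoconvex domains in the Hausdorff distance $d_H$. For $C^1$ boundaries they proved upper semi-continuity and strong resolvent convergence. They obtained lower semi-continuity for $2\le q\le n-1$ under property $(P_{q-1})$, and observed that norm resolvent convergence can fail. (See also \cite{Upadrashta} for uniform compactness in families.) In this paper we determine exactly when the spectrum is stable. It turns out that stable discreteness does admit a converse to Catlin's theorem, in every dimension.

Throughout, $n\ge2$. A \emph{complex curve} is a connected, locally closed, one-dimensional complex submanifold $C$ of $\C^n$. Its first Dirichlet eigenvalue in the induced metric is
\[
\lambda_1(C)=\inf\Big\{\int_C|\nabla\chi|^2\,dA \;\Big|\; \chi\in C_0^\infty(C,\R),\ \int_C\chi^2\,dA=1\Big\}.
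\]
For an open set $U$ and a compact set $K$, put
\[
\mu(U)=\tfrac14\inf\{\lambda_1(C)\mid C\subset U\},\qquad \mu(K)=\sup\{\mu(U)\mid U\supset K \text{ open}\}.
\]
To a smooth $(0,1)$-form $\theta=\sum\theta_k\,d\bar z_k$ we attach the Hermitian form
\[
H_\theta(\xi)=\rea\sum_{j,k=1}^n\frac{\partial\theta_k}{\partial z_j}\,\xi_j\bar\xi_k-\Big|\sum_{k=1}^n\theta_k\bar\xi_k\Big|^2,\qquad \xi\in\C^n,
\]
and we write $H_\theta\ge M$ if $H_\theta(\xi)\ge M|\xi|^2$ for all $\xi$. We say that $K$ has \emph{property $(\Theta)$} if for every $M>0$ there is a smooth $(0,1)$-form $\theta$ near $K$ with $H_\theta\ge M$ on $K$.

If $0\le b\le1$ and the complex Hessian of $b$ is at least $M$, then $\theta=-\dbar\log(2-b)$ gives $H_\theta\ge M/2$. If the complex Hessian of $\varphi$ dominates both $M|\xi|^2$ and $|\partial\varphi(\xi)|^2$, then $\theta=\frac12\dbar\varphi$ gives $H_\theta\ge M/4$. So $(P)$ implies $(\Theta)$, and so does $(\widetilde P)$ when its functions are defined in neighborhoods of $K$. The new feature is that $\theta$ need not be $\dbar$-closed.

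A domain has \emph{continuous boundary} if it is locally the region above the graph of a continuous function. We regard $N_{q,\Omega}$ as an operator on $L^2_{(0,q)}(\C^n)$ by restriction and extension by zero. Our main result is the following.

\begin{thm}\label{main1}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$ with continuous boundary. The following are equivalent.
\begin{enumerate}
\item Whenever $\Omega_j$ are pseudoconvex domains with $d_H(\Omega_j,\Omega)\to0$, we have $\|N_{q,\Omega_j}-N_{q,\Omega}\|\to0$ for all $1\le q\le n$.
\item The spectrum of $\Box_1$ on $\Omega$ is discrete, and $\lambda^1_k(\Omega_j)\to\lambda^1_k(\Omega)$ for every $k$ and every exhaustion of $\Omega$ by smoothly bounded strictly pseudoconvex domains $\Omega_1\Subset\Omega_2\Subset\cdots$.
\item $\mu(\partial\Omega)=\infty$.
\item $\partial\Omega$ has property $(\Theta)$.
\end{enumerate}
\end{thm}

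Statement (1) implies that $\lambda_k^q(\Omega_j)\to\lambda_k^q(\Omega)$ for all $k$ and $q$. The equivalence of (3) and (4) comes from an exact duality, valid for every compact set.

\begin{thm}\label{main2}
For every compact set $K\subset\C^n$,
\[
\mu(K)=\sup\{M\mid H_\theta\ge M \text{ on } K \text{ for some smooth $(0,1)$-form }\theta\}.
\]
\end{thm}

In the plane, property $(P)$ of a compact set is equivalent to divergence of the first Dirichlet eigenvalues of its shrinking neighborhoods (\cite{Sibony87, FuStraube02}). Theorem~\ref{main2} is a counterpart of this fact in several variables.

In dimension two, curves control the $\dbar$-Neumann Laplacian with no loss in the constant. The next theorem is a complex analogue of the method of Payne and Weinberger \cite{PayneWeinberger60}, who reduced the Poincar\'e inequality on a convex domain to line segments.

\begin{thm}\label{main3}
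Let $U\subset\C^2$ be a bounded open set. Then
\[
\inf\{\lambda_1^1(D)\mid D\subset U \text{ a pseudoconvex domain}\}=\mu(U).
\]
\end{thm}

We also obtain a characterization of compactness itself for a class of domains with no symmetry or convexity.

\begin{thm}\label{main4}
Let $\Omega\subset\C^2$ be a smooth bounded pseudoconvex domain whose weakly pseudoconvex boundary points have surface measure zero. Then $N_1$ is compact if and only if $\partial\Omega$ has property $(\Theta)$.
\end{thm}

There are two main difficulties. The first is to construct $\theta$ from information about curves alone. We use the Hahn--Banach theorem, in the tradition of Sullivan \cite{Sullivan76}, Harvey and Lawson \cite{HarveyLawson83}, and Duval and Sibony \cite{DuvalSibony95}. This requires an inequality for polyhedral surfaces that are only nearly holomorphic, and periods obstruct the correction of such surfaces to holomorphic ones. We remove the periods by passing to the homology cover. As in the work of Brooks \cite{Brooks81}, an abelian cover costs nothing at the bottom of the spectrum.

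The second difficulty is to use $\theta$. Twisting $\dbar$ by a form of controlled size is an idea of Donnelly and Fefferman \cite{DonnellyFefferman83} and Gromov \cite{Gromov91}; see also \cite{BerndtssonCharpentier00, McNeal02}. In our setting $\dbar+\theta\wedge$ does not have square zero. We deal with this by descending induction on the form degree: stability in degrees $q+1$ and $q+2$ makes the defect negligible in degree $q$.

Section~\ref{sec:prelim} contains the setup and two general lemmas. We prove Theorem~\ref{main2} in Section~\ref{sec:curves}. Section~\ref{sec:stable} shows that property $(\Theta)$ gives stability. Section~\ref{sec:unstable} proves the converse and completes the proof of Theorem~\ref{main1}. Theorems~\ref{main3} and~\ref{main4} are proved in Section~\ref{sec:two}.

\section{Preliminary}\label{sec:prelim}

Let $D\subset\C^n$ be a bounded pseudoconvex open set and let $1\le q\le n$. We take the forms $d\bar z_J$ to be orthonormal. The operator $\Box_q$ is associated with the quadratic form
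\[
Q(u)=\|\dbar u\|^2+\|\dbarstar u\|^2,\qquad u\in\Dom(Q_q)=\Dom(\dbar)\cap\Dom(\dbarstar).
\]
By H\"ormander's theorem, $N_q$ exists and its norm is bounded in terms of the diameter of $D$. For $g\in\Dom(\dbar)$ we have
\begin{equation}\label{hodge}
g=\dbar\dbarstar N_qg+\dbarstar N_{q+1}\dbar g,\qquad \|\dbarstar N_qg\|^2\le\langle N_qg,g\rangle .
\end{equation}
Forms of degree greater than $n$ are understood to be zero. With no assumption on $\partial D$,
\begin{equation}\label{morrey}
\sum_{j=1}^n\Big\|\frac{\partial u}{\partial\bar z_j}\Big\|^2\le Q(u),\qquad u\in\Dom(Q_q),
\end{equation}
where the derivatives act on coefficients. For these facts see \cite[Chapter~2]{Straube10}, in particular Corollary~2.13.

The variational eigenvalue $\lambda_k^q(D)$ is the infimum, over $k$-dimensional subspaces of $\Dom(Q_q)$, of the maximum of $Q(u)/\|u\|^2$. By the spectral theorem,
\begin{equation}\label{maxmin}
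\frac1{\lambda_k^q(D)}=\sup_{\dim L=k}\ \min_{f\in L,\ \|f\|=1}\langle N_{q,D}f,f\rangle,
\end{equation}
where $L$ runs over subspaces of $L^2_{(0,q)}(\C^n)$. The spectrum is discrete exactly when $\lambda^q_k(D)\to\infty$ as $k\to\infty$.

As in \cite{FuZhu}, $d_H(\Omega_1,\Omega_2)$ is the larger of the Hausdorff distance between the two domains and the Hausdorff distance between their complements. The following lemma is a variant of \cite[Theorem~6.1]{FuZhu}.

\begin{lem}\label{lm:strong}
Let $D$ and $D_j$ be pseudoconvex open subsets of a fixed ball, such that each compact subset of $D$ lies in $D_j$ for large $j$. Assume that either
\begin{enumerate}
\item[(a)] $D_j\subset D$ for all $j$, or
\item[(b)] $D$ has continuous boundary and the volume of $D_j\setminus D$ tends to $0$.
\end{enumerate}
If $f_j\to f$ weakly in $L^2_{(0,q)}(\C^n)$, then $N_{q,D_j}f_j\to N_{q,D}f$ weakly. Moreover, $N_{q,D_j}\to N_{q,D}$ strongly, and $\limsup_j\lambda_k^q(D_j)\le\lambda_k^q(D)$ for every $k$.
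\end{lem}

\begin{proof}
Write $N_j=N_{q,D_j}$ and $N=N_{q,D}$. Put $u_j=N_jf_j$, $a_j=\dbar u_j$, and $b_j=\dbarstar u_j$. The forms $\dbarstar a_j$ and $\dbar b_j$ are orthogonal, with sum $f_j|_{D_j}$. Hence these five sequences are bounded in $L^2$. Extend them by zero and pass to a subsequence along which they have weak limits $u,a,b,\alpha,\beta$, respectively. The limits vanish outside $D$, and on $D$ they satisfy $\dbar u=a$, $\dbar b=\beta$, and $\alpha+\beta=f$.

Let $\phi$ belong to $\Dom(\dbar_D)$ in case (a), and be smooth with compact support in $\C^n$ in case (b). Passing to the limit in $\langle u_j,\dbar\phi\rangle=\langle b_j,\phi\rangle$ gives $\langle u,\dbar\phi\rangle=\langle b,\phi\rangle$. In case (b) these $\phi$ are dense in $\Dom(\dbar_D)$ in the graph norm, by a partition of unity, translation, and mollification. So in both cases $u\in\Dom(\dbarstar_D)$ and $\dbarstar u=b$. In the same way $a\in\Dom(\dbarstar_D)$ and $\dbarstar a=\alpha$. Thus $u=Nf$, which proves the first assertion.

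Applying that assertion twice, we get $\|N_jf\|^2=\langle N_jN_jf,f\rangle\to\|Nf\|^2$. Hence $N_jf\to Nf$ in norm. The last assertion now follows from \eqref{maxmin}.
\end{proof}

Case (b) applies when $D$ has continuous boundary and $d_H(D_j,D)\to0$, because $\partial D$ then has volume zero.

For a $(0,q)$-form $v$ and an increasing $(q-1)$-tuple $I$, let $v_I=(v_{1I},\dots,v_{nI})\in\C^n$. Then $\sump_I|v_I|^2=q|v|^2$.

\begin{lem}\label{lm:twist}
Let $D$ be a bounded pseudoconvex open set and $\theta$ a smooth $(0,1)$-form near $\overline D$. For all $v\in\Dom(Q_q)$,
\[
\sump_{|I|=q-1}\int_DH_\theta(v_I)\,dV\le\|\dbarstar v\|^2+\tfrac12\|\dbar v+\theta\wedge v\|^2 .
\]
\end{lem}

\begin{proof}
Let $\iota_j$ be the pointwise adjoint of $d\bar z_j\wedge$, and let $\theta^*=\sum\bar\theta_j\iota_j$. Then $|\theta\wedge v|^2+|\theta^*v|^2=|\theta|^2|v|^2$, and
\[
\dbar\theta^*v+\theta^*\dbar v=\sum_j\bar\theta_j\frac{\partial v}{\partial\bar z_j}+\sum_{j,k}\frac{\partial\bar\theta_j}{\partial\bar z_k}\,d\bar z_k\wedge\iota_jv .
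\]
By \eqref{morrey}, $\theta^*v\in\Dom(\dbar)$, so $\langle\dbarstar v,\theta^*v\rangle=\langle v,\dbar\theta^*v\rangle$. Expanding the squares and using \eqref{morrey} again,
\begin{multline*}
\|\dbar v+\theta\wedge v\|^2+\|\dbarstar v+\theta^*v\|^2\\
\ge\sum_j\Big\|\frac{\partial v}{\partial\bar z_j}+\theta_jv\Big\|^2+2\rea\sump_I\sum_{j,k}\int_D\frac{\partial\theta_k}{\partial z_j}v_{jI}\bar v_{kI}\,dV .
\end{multline*}
Drop the first sum on the right. The lemma follows from $\|\dbarstar v+\theta^*v\|^2\le2\|\dbarstar v\|^2+2\|\theta^*v\|^2$ and $|\theta^*v|^2=\sump_I|\sum_k\theta_k\bar v_{kI}|^2$.
\end{proof}

\section{Complex curves and property $(\Theta)$}\label{sec:curves}

For a $\C^m$-valued $1$-form $\alpha$ on a Riemann surface, we write $|\alpha|^2$ for the $2$-form $\sum\alpha_j\wedge*\bar\alpha_j$, and $\|\alpha\|^2$ for its integral. Both depend only on the conformal structure. If $F$ is a holomorphic map into $\C^n$, then $\frac12|dF|^2$ is the induced area form.

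We regard $\xi\in\C^n$ as a real tangent vector. For a real $1$-form $\eta$ on $\C^n$, put $|\eta|_\xi^2=\eta(\xi)^2+\eta(i\xi)^2$. Every such $\eta$ equals $-2\ima\theta$ for a unique $(0,1)$-form $\theta$. Restricting to a complex line shows that
\begin{equation}\label{realform}
4H_\theta(\xi)=d\eta(\xi,i\xi)-|\eta|^2_\xi .
\end{equation}
Let $C$ be a complex curve with unit tangent vector $\xi$, and let $\chi\in C_0^\infty(C,\R)$. By Stokes' theorem,
\begin{equation}\label{stokes}
4\int_C\chi^2H_\theta(\xi)\,dA=-\int_C2\chi\,d\chi\wedge\eta-\int_C\chi^2|\eta|_\xi^2\,dA\le\|d\chi\|^2 .
\end{equation}
This gives the inequality $\ge$ in Theorem~\ref{main2}. It also gives $\mu(K)>0$, on taking $\theta=\eps\,\dbar|z|^2$. For the opposite inequality we first extend the defining property of $\mu(U)$ to holomorphic maps, and then to arbitrary maps.

\begin{lem}\label{lm:hol}
Let $0<M<\mu(U)$. Let $R$ be a Riemann surface, $F\colon R\to U$ a holomorphic map, and $\chi$ a real Lipschitz function on $R$ with compact support. Then $2M\|\chi\,dF\|^2\le\|d\chi\|^2$.
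\end{lem}

\begin{proof}
We may assume that $R$ is connected and $F$ is not constant. Then $R$ is open, so it has a holomorphic embedding $G$ into $\C^3$. By Sard's theorem, for almost every linear map $A\colon\C^3\to\C^n$, the map $F_A=F+AG$ is an immersion with transverse double points. Only finitely many pairs of points of $\supp\chi$ are then identified.

Logarithmic cut-off functions vanishing near these points change $\chi$ by an arbitrarily small amount in $W^{1,2}$. For small $A$, the map $F_A$ embeds a neighborhood of the support of the modified function into $U$. The definition of $\mu(U)$ therefore gives the inequality for $F_A$. Now let $A\to0$.
\end{proof}

\begin{lem}\label{lm:almost}
Let $E\subset U$ be compact and $0<M<\mu(U)$. There is a constant $B$ with the following property. If $R$ is a Riemann surface, $f\colon R\to E$ is locally Lipschitz, and $\chi\colon R\to[0,1]$ is Lipschitz with compact support, then
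\[
2M\|\chi\,df\|^2\le\|d\chi\|^2+B\|\dbar f\|^2 .
\]
\end{lem}

\begin{proof}
Replace $R$ by a smoothly bounded, relatively compact neighborhood of $\supp\chi$, and treat its components separately. Thus $R$ is connected, $df\in L^2$, and $H_1(R,\Z)\cong\Z^b$.

The orthogonal decomposition of closed $L^2$ forms (\cite[Chapter~II]{FarkasKra92}) gives $df=e_0+\sigma+\bar\tau$. Here $\sigma$ and $\tau$ are holomorphic $1$-forms, and $e_0$ lies in the closure of $dC_0^\infty(R)$. We have $\|e_0\|^2=2\|e_0^{0,1}\|^2$, and the sum $\dbar f=e_0^{0,1}+\bar\tau$ is orthogonal. So $e=df-\sigma$ satisfies
\begin{equation}\label{esmall}
\|e\|^2\le2\|\dbar f\|^2 .
\end{equation}

Let $\pi\colon\widetilde R\to R$ be the cover with deck group $H_1(R,\Z)$. Let $\gamma=(\gamma_1,\dots,\gamma_b)$ be smooth closed real $1$-forms dual to a basis of this group. On $\widetilde R$ there are a holomorphic map $F$ into $\C^n$ and a smooth map $a$ into $\R^b$ with $dF=\pi^*\sigma$ and $da=\pi^*\gamma$. The deck transformation $m\in\Z^b$ changes $a$ to $a+m$. Put $y=f\circ\pi-F$, so that $dy=\pi^*e$.

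Fix $0<\delta<\dist(E,\C^n\setminus U)$. Choose real functions $\kappa\in C_0^\infty(\{t\in\C^n\mid|t|<\delta\})$ and $\kappa_1\in C_0^\infty(\R^b)$ of $L^2$ norm one, and let $\kappa_L=L^{-b/2}\kappa_1(\cdot/L)$. For $t\in\C^n$ and $s\in\R^b$, define
\[
\chi_{t,s}=(\chi\circ\pi)\,\kappa(y-t)\,\kappa_L(a-s).
\]
(The last factor is omitted if $b=0$.) The support of $\chi_{t,s}$ is compact, because $a$ is proper on $\pi^{-1}(\supp\chi)$. On this support, $F+t=f\circ\pi-(y-t)$ takes values in $U$. Fix $M'$ with $M<M'<\mu(U)$. Lemma~\ref{lm:hol} gives
\[
2M'\|\chi_{t,s}\,\pi^*\sigma\|^2\le\|d\chi_{t,s}\|^2 .
\]
Integrate first over $t\in\C^n$ and then over $s\in[0,1)^b$. Summation over a fiber of $\pi$ turns the latter integral into an integral over $\R^b$. The cross terms vanish, since $\int\kappa\nabla\kappa=0$ and $\int\kappa_L\nabla\kappa_L=0$. We obtain, on $R$,
\[
2M'\|\chi\sigma\|^2\le\|d\chi\|^2+\|\nabla\kappa\|^2\|\chi e\|^2+L^{-2}\|\nabla\kappa_1\|^2\|\chi\gamma\|^2 .
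\]
Let $L\to\infty$. Since
\[
M\|\chi\,df\|^2\le M'\|\chi\sigma\|^2+\frac{MM'}{M'-M}\|e\|^2,
\]
the lemma follows from \eqref{esmall}, with $B=2\|\nabla\kappa\|^2+4MM'/(M'-M)$.
\end{proof}

We need the following case of Wolfe's theorem (\cite[Chapter~IX]{Whitney57}, \cite[4.1.19]{Federer69}). Let $X$ be a linear functional on real polyhedral $2$-chains in $\R^N$. Suppose that $X$ vanishes on cycles and that $|X(\Delta)|\le C\operatorname{area}(\Delta)$ for all oriented triangles $\Delta$. Then there is a bounded measurable $2$-form $\omega$, closed in the sense of distributions, such that for every $\Delta$ we have $X(\Delta+x)=\int_{\Delta+x}\omega$ for almost all $x\in\R^N$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $U\supset K$ be a bounded open set and $0<M<\mu(U)$. It suffices to find, for each $M''<M$, a form $\theta$ with $H_\theta\ge M''$ on $K$. We work in $\C^n\times\R$, with coordinates $(z,s)$. The extra variable records the value of the test function.

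Choose $\psi\in C_0^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on an open set $V\supset K$. Let $g\colon\R\to[0,1]$ be continuous, zero on $(-\infty,0]$, constant on $[1,\infty)$, and smooth with $g'>0$ on $[0,1]$. We specify $g$ at the end. Put $\chi(z,s)=\psi(z)g(s)$, and let $B$ be the constant of Lemma~\ref{lm:almost} for $E=\supp\psi$.

Consider an oriented triangle $\Delta\subset\C^n\times\R$ and a constant complex structure $J$ on its plane that induces the given orientation. Using this complex structure, define
\[
c(\Delta,J)=\int_{\Delta\cap\{\chi>0\}}\big(|d\chi|^2+B|\dbar z|^2-2M\chi^2|dz|^2\big).
\]

\smallskip
\emph{Step 1. If $a_i\ge0$ and $\sum a_i\partial\Delta_i=0$, then $\sum a_i\,c(\Delta_i,J_i)\ge0$.}

Subdivide the sides of the triangles so that any two of the resulting segments either coincide or share at most one point. The hypothesis becomes a finite system of linear equations in the $a_i$ with integer coefficients. Its non-negative rational solutions are dense among its non-negative solutions. After clearing denominators and repeating triangles, we may thus assume that every $a_i$ equals $1$.

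Each segment now occurs equally often with its two orientations. Pair off opposite occurrences, glue the triangles along them, and delete the endpoints of the segments. The result is a Riemann surface $R_0$. A chart across a glued segment is given by complex affine maps of the two adjacent triangles into $\C$ that agree on the segment. The functions $z$ and $\chi$ are locally Lipschitz on $R_0$.

Apply Lemma~\ref{lm:almost} on $R=\{\chi>0\}\subset R_0$ to the map $z$ and the function $\zeta\cdot(\chi-\eps)_+$, where $\zeta$ is a logarithmic cut-off at the deleted points. We can let $\zeta\to1$ with $\|d\zeta\|\to0$, since there are only finitely many $J_i$. Letting $\eps\to0$ then gives the claim.

\smallskip
\emph{Step 2. Separation.}

For a polyhedral $2$-chain $P$, let
\[
p(P)=\inf\Big\{\sum a_i\,c(\Delta_i,J_i)\;\Big|\;a_i\ge0,\ \sum a_i\partial\Delta_i=\partial P\Big\}.
\]
Adding a representation of $\partial P$ to a fixed one of $-\partial P$ and using Step~1, we see that $p(P)$ is finite. The function $p$ is sublinear, and it vanishes on cycles. By the Hahn--Banach theorem there is a linear functional $X\le p$. It vanishes on cycles and satisfies $X(\Delta)\le c(\Delta,J)$. Taking $J$ to be the Euclidean structure, for each of the two orientations, gives $|X(\Delta)|\le C\operatorname{area}(\Delta)$.

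Let $\omega$ be the form given by Wolfe's theorem. Write $\omega=\alpha+ds\wedge\gamma$, where $\alpha$ and $\gamma$ do not contain $ds$. Since $c(\Delta,J)=0$ for triangles in $\{s<0\}$, we have $\omega=0$ almost everywhere on that set.

Let $\xi\in\C^n$ be a unit vector and let $(r_1,r_2)\in\R^2$. Consider triangles in $V\times(0,1)$ parallel to $e_1=(\xi,r_1)$ and $e_2=(i\xi,r_2)$, with $Je_1=e_2$. On them $\dbar z=0$. Average the inequality $X(\Delta)\le c(\Delta,J)$ over translations and let the triangles shrink. This gives
\[
\alpha(\xi,i\xi)+r_1\gamma(i\xi)-r_2\gamma(\xi)\le g'(s)^2(r_1^2+r_2^2)-4Mg(s)^2
\]
almost everywhere on $V\times(0,1)$. Using a countable dense set of $(\xi,r_1,r_2)$, we may take the exceptional set to be independent of these parameters. Optimizing in $(r_1,r_2)$ yields
\begin{equation}\label{pointwise}
-\alpha(\xi,i\xi)\ge4Mg^2+\frac{|\gamma|_\xi^2}{4g'^2}\qquad\text{a.e.\ on }V\times(0,1).
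\end{equation}

\smallskip
\emph{Step 3. Integration in $s$.}

Put
\[
I=4\int_0^1(1-s)^2g'(s)^2\,ds,\qquad \eta=-\frac1I\int_0^1(1-s)\gamma\,ds .
\]
Since $d\omega=0$, we have $\partial_s\alpha=d_z\gamma$. Test this identity against $(1-s)_+$, cut off in the region $s<0$ where $\omega$ vanishes. We get $d\eta=-I^{-1}\int_0^1\alpha\,ds$ in the sense of distributions. By the Cauchy--Schwarz inequality,
\[
|\eta|^2_\xi\le\frac1I\int_0^1\frac{|\gamma|_\xi^2}{4g'^2}\,ds .
\]
Hence \eqref{pointwise} gives
\[
d\eta(\xi,i\xi)-|\eta|_\xi^2\ge\frac{4M}{I}\int_0^1g^2\,ds\qquad\text{a.e.\ on }V .
\]
The left side is concave in $\eta$, so the inequality persists near $K$ after $\eta$ is mollified.

Finally, on $[0,1]$ take $g(s)=\sqrt\eps\,\big((1+\eps-s)^{-1/2}-(1+\eps)^{-1/2}\big)$. With $\ell=\log(1+1/\eps)$ we have $I\le\eps\ell$ and $\int_0^1g^2\,ds\ge\eps(\ell-4)$. For small $\eps$, \eqref{realform} gives a smooth form $\theta$ with $H_\theta\ge M(1-4/\ell)\ge M''$ on $K$.
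\end{proof}

\section{Resolvent convergence and property $(\Theta)$}\label{sec:stable}

\begin{thm}\label{th:stable}
Let $\Omega$ be a bounded pseudoconvex domain whose boundary has property $(\Theta)$, and let $1\le q\le n$. Then $N_{q,\Omega}$ is compact. If in addition $\Omega$ has continuous boundary and $\Omega_j$ are pseudoconvex domains with $d_H(\Omega_j,\Omega)\to0$, then $\|N_{q,\Omega_j}-N_{q,\Omega}\|\to0$.
\end{thm}

\begin{proof}
We treat two cases at once: the constant sequence $\Omega_j=\Omega$ with no boundary assumption, and the sequence in the second assertion. Lemma~\ref{lm:strong} applies to both. In both cases, an $L^2$-bounded sequence of forms on $\Omega_j$ that tends to zero as distributions on $\Omega$ tends weakly to zero in $L^2(\C^n)$. Write $N_{q,j}=N_{q,\Omega_j}$. We claim that
\begin{equation}\label{claim}
f_j\to0\text{ weakly in }L^2_{(0,q)}(\C^n)\quad\Longrightarrow\quad\|N_{q,j}f_j\|\to0 .
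\end{equation}
This is vacuous for $q>n$. Assume that it holds in degrees $q+1$ and $q+2$.

Let $u_j=N_{q,j}f_j$. Then $Q(u_j)\le C_0$ for some constant $C_0$, and $u_j\to0$ weakly by Lemma~\ref{lm:strong}. By \eqref{morrey} and interior ellipticity, $u_j$ is bounded in $W^1_{\rm loc}(\Omega)$. Hence $u_j\to0$ in $L^2_{\rm loc}(\Omega)$.

Given $M>0$, choose a smooth compactly supported $\theta$ with $H_\theta\ge M$ on a neighborhood $U$ of $\partial\Omega$. Choose $\psi\in C_0^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ on $\Omega\setminus U$. Put $v_j=(1-\psi)u_j$. For large $j$, the form $v_j$ vanishes outside $U$. Moreover,
\[
\|u_j-v_j\|\to0,\qquad\limsup_{j\to\infty}Q(v_j)\le C_0 .
\]
The forms $g_j=\theta\wedge v_j$ and $\dbar g_j=\dbar\theta\wedge v_j-\theta\wedge\dbar v_j$ are bounded in $L^2$ and tend weakly to zero. Set
\[
w_j=\dbarstar N_{q+1,j}\,g_j,\qquad h_j=\dbarstar N_{q+2,j}\,\dbar g_j .
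\]
By \eqref{hodge} and the induction hypothesis, $\|w_j\|\to0$ and $\|h_j\|\to0$. Also $w_j\in\Dom(Q_q)$, with $\dbarstar w_j=0$ and $\dbar w_j=g_j-h_j$. So $v_j'=v_j-w_j$ satisfies
\[
\dbarstar v_j'=\dbarstar v_j,\qquad\dbar v_j'+\theta\wedge v_j'=\dbar v_j+h_j-\theta\wedge w_j .
\]
Apply Lemma~\ref{lm:twist} to $v_j'$ on $\Omega_j$. Since $\theta$ is fixed and $\|w_j\|+\|h_j\|\to0$, we obtain
\[
qM\|v_j\|^2\le\sump_I\int_{\Omega_j}H_\theta\big((v_j)_I\big)\,dV\le Q(v_j)+o(1).
\]
Therefore $\limsup\|u_j\|^2\le C_0/M$. As $M$ is arbitrary, \eqref{claim} follows.

For the constant sequence, \eqref{claim} says that $N=N_{q,\Omega}$ is compact. For the other sequence, let $f_j$ be unit vectors, and pass to a subsequence converging weakly to some $f$. Then
\[
(N_{q,j}-N)f_j=N_{q,j}(f_j-f)-N(f_j-f)+(N_{q,j}-N)f .
\]
The three terms tend to zero by \eqref{claim}, compactness of $N$, and Lemma~\ref{lm:strong}, respectively. This proves convergence in norm.
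\end{proof}

\begin{remark}
Suppose only that for each $M$ there is a $\theta$ such that any $q$ eigenvalues of $H_\theta$ have sum at least $M$ on $\partial\Omega$. The same proof then gives the conclusion in all degrees $\ge q$. We do not know whether this condition is necessary when $q\ge2$.
\end{remark}

\section{Failure of lower semi-continuity}\label{sec:unstable}

We now show that a curve with small Dirichlet eigenvalue produces low spectrum for $\Box_1$.

\begin{lem}\label{lm:tube}
Let $C$ be a complex curve in an open set $U$, and let $\Lambda>\lambda_1(C)/4$. There is a pseudoconvex domain $D\Subset U$ with $\lambda_k^1(D)\le\Lambda$ for all $k$.
\end{lem}

\begin{proof}
Choose $\chi\in C_0^\infty(C,\R)$ with $\|d\chi\|^2<4\Lambda\int_C\chi^2\,dA$, and a smoothly bounded domain $R\Subset C$ containing $\supp\chi$. Since $C$ is an open Riemann surface, it has a holomorphic function $\zeta$ without critical points (\cite{GunningNarasimhan67}). Its normal bundle is trivial and its normal sequence splits. So there are holomorphic maps $\nu_2,\dots,\nu_n\colon C\to\C^n$ that span a complement to the tangent line at each point.

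The map $\Phi(p,w)=p+\sum w_l\nu_l(p)$ is biholomorphic near $\overline R\times\{0\}$. For small $\eps$, the domain $D=\Phi(R\times\{|w|<\eps\})$ is pseudoconvex and relatively compact in $U$. In the local coordinates $(\zeta,w)$, write
\[
\frac{\partial}{\partial\zeta}=\sum_kX_k\frac{\partial}{\partial z_k},\qquad \mathcal J=\det\frac{\partial z}{\partial(\zeta,w)},\qquad X^\flat=\sum_kX_k\,d\bar z_k .
\]
The functions $X_k$ and $\mathcal J$ are holomorphic, and $\mathcal J$ has no zeros.

Extend $\chi$ to a neighborhood of $\overline R$ by composing it with the nearest point projection onto $C$. Along $C$ the gradient of $\chi$ is tangent to $C$, so $\dbar\chi\wedge X^\flat=0$ there. Hence $\dbar\chi\wedge X^\flat=O(\eps)$ on $D$.

For a holomorphic polynomial $a(w)$, let $v=\chi\,a\,\mathcal J^{-1}X^\flat$. This form is smooth on $\overline D$. For small $\eps$ it vanishes near the part of $\partial D$ over $\partial R$. On the rest of $\partial D$ it satisfies the boundary condition for $\Dom(\dbarstar)$, because $\partial|w|^2/\partial\zeta=0$. Moreover,
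\[
\dbar v=a\,\mathcal J^{-1}\,\dbar\chi\wedge X^\flat,\qquad\dbarstar v=-a\,\mathcal J^{-1}\frac{\partial\chi}{\partial\zeta}.
\]
The volume form is $|\mathcal J|^2$ times Lebesgue measure in $(\zeta,w)$. Let $\|a\|$ be the $L^2$ norm on $\{|w|<\eps\}$. Uniformly in $a$, we have
\[
\|v\|^2=\|a\|^2\Big(\int_C\chi^2\,dA+O(\eps)\Big),\qquad Q(v)=\|a\|^2\Big(\tfrac14\|d\chi\|^2+O(\eps)\Big).
\]
So for small $\eps$, the inequality $Q(v)\le\Lambda\|v\|^2$ holds on an infinite-dimensional space.
\end{proof}

To join two domains we use the simplest case of handle attachment (\cite{Eliashberg90, ForstnericKozak03}; see also \cite[Chapter~8]{CieliebakEliashberg12}). Let $W\subset\C^n$ be a bounded open set with smooth strictly pseudoconvex boundary. Let $\Gamma$ be a smooth embedded arc that meets $\overline W$ only at its endpoints, where it is normal to $\partial W$. Then $\overline W\cup\Gamma$ has a basis of smoothly bounded strictly pseudoconvex neighborhoods.

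\begin{thm}\label{th:unstable}
Let $\Omega$ be a bounded pseudoconvex domain with continuous boundary, and suppose that $\mu(\partial\Omega)<\infty$. Then there are a constant $\Lambda$ and an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $\Omega$ by smoothly bounded strictly pseudoconvex domains such that $\lambda_j^1(\Omega_j)\le\Lambda$ for all $j$.
\end{thm}

\begin{proof}
We first move the curves into $\Omega$. Cover $\partial\Omega$ by finitely many balls $B_l$, with unit vectors $\vec n_l$ such that $(\partial\Omega\cap\overline{B_l})+t\vec n_l\subset\Omega$ for all small $t>0$. Choose real $\psi_l\in C_0^\infty(B_l)$ with $\sum\psi_l^2=1$ near $\partial\Omega$. Put
\[
A=\sup\sum_l|\nabla\psi_l|^2,\qquad 4\Lambda_0=4\mu(\partial\Omega)+1+A .
\]
Let $E\subset\Omega$ be compact, and fix a small $t<\dist(E,\partial\Omega)$. There is a neighborhood $U$ of $\partial\Omega$ on which $\sum\psi_l^2=1$ and for which $(U\cap B_l)+t\vec n_l\subset\Omega\setminus E$ for all $l$. Choose a curve $C\subset U$ with $\lambda_1(C)<4\mu(\partial\Omega)+1$. For $\chi\in C_0^\infty(C,\R)$,
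\[
\sum_l\|d(\psi_l\chi)\|^2\le\|d\chi\|^2+A\int_C\chi^2\,dA .
\]
So some component of some $C\cap B_l$ has first eigenvalue less than $4\Lambda_0$. Its translate by $t\vec n_l$ lies in $\Omega\setminus E$. By Lemma~\ref{lm:tube}, for every compact $E\subset\Omega$ there is thus a pseudoconvex domain $D\Subset\Omega\setminus E$ with $\lambda^1_k(D)\le\Lambda_0$ for all $k$.

Suppose that $\Omega_{j-1}$ has been chosen, with $\Omega_0=\emptyset$. Take a smoothly bounded strictly pseudoconvex domain $G\Subset\Omega$ containing $\overline{\Omega_{j-1}}$ and all points of $\Omega$ at distance at least $1/j$ from $\partial\Omega$. Take $D$ as above for $E=\overline G$. By Lemma~\ref{lm:strong}(a), there is a smoothly bounded strictly pseudoconvex domain $G'\Subset D$ with $\lambda_j^1(G')<\Lambda_0+1$. The disjoint union $W=G\cup G'$ then satisfies $\lambda^1_j(W)<\Lambda_0+1$.

Since $\Omega$ is connected, there is an arc $\Gamma\subset\Omega$ from $\partial G$ to $\partial G'$ to which handle attachment applies. Let $D_\nu\Subset\Omega$ be connected, smoothly bounded, strictly pseudoconvex neighborhoods shrinking to $\overline W\cup\Gamma$. The volume of $D_\nu\setminus W$ tends to zero. By Lemma~\ref{lm:strong}(b), $\lambda^1_j(D_\nu)\le\Lambda_0+1$ for large $\nu$. Let $\Omega_j$ be such a $D_\nu$, and let $\Lambda=\Lambda_0+1$.
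\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Theorem~\ref{main2} gives (3)$\Leftrightarrow$(4), and Theorem~\ref{th:stable} gives (4)$\Rightarrow$(1).

Assume (1), and let $\Omega_j$ be an exhaustion as in (2). Then $d_H(\Omega_j,\Omega)\to0$, and each $N_{1,\Omega_j}$ is compact by strict pseudoconvexity. So the norm limit $N_{1,\Omega}$ is compact, and the eigenvalues converge by \eqref{maxmin}. This is (2).

Finally, assume (2) and suppose that (3) fails. For the exhaustion in Theorem~\ref{th:unstable} we have $\lambda_k^1(\Omega_j)\le\Lambda$ whenever $j\ge k$. Hence $\lambda^1_k(\Omega)\le\Lambda$ for every $k$, which contradicts discreteness.
\end{proof}

\section{Sharp results in $\C^2$}\label{sec:two}

In $\C^2$ the correction used in Section~\ref{sec:stable} can be carried out exactly.

\begin{proof}[Proof of Theorem~\ref{main3}]
Lemma~\ref{lm:tube} shows that the infimum is at most $\mu(U)$. For the reverse inequality it suffices, by Lemma~\ref{lm:strong}(a), to consider $D\Subset U$. Let $0<M<\mu(U)$. Since $\mu(\overline D)\ge\mu(U)$, Theorem~\ref{main2} gives a form $\theta$ with $H_\theta\ge M$ on $\overline D$.

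Let $Y=\{w\in\Dom(Q_1)\mid\dbarstar w=0\}$, with the graph norm. For $0\le t\le1$, define
\[
A_t\colon Y\to L^2_{(0,2)}(D),\qquad A_tw=\dbar w+t\theta\wedge w .
\]
The operator $A_0$ is invertible, with inverse $\dbarstar N_2$. For $0<t\le1$ we have $H_{t\theta}\ge tH_\theta\ge tM$, so Lemma~\ref{lm:twist} gives $2tM\|w\|^2\le\|A_tw\|^2$. Thus every $A_t$ is bounded below in the graph norm. By the method of continuity, $A_1$ is invertible.

Let $v\in\Dom(Q_1)$. Decompose it orthogonally as $v=v'+v''$, where $\dbar v'=0$ and $v''=\dbarstar N_2\dbar v$. Choose $w\in Y$ with $A_1w=-\theta\wedge v'$. Then $(\dbar+\theta\wedge)(v'+w)=0$. Also $w\perp v'$, because $v'$ is $\dbar$-exact. By Lemma~\ref{lm:twist},
\[
M\|v'\|^2\le M\|v'+w\|^2\le\|\dbarstar(v'+w)\|^2=\|\dbarstar v\|^2 .
\]
In degree $2$, the same lemma gives $\|N_2\|\le1/(2M)$. So $2M\|v''\|^2\le\|\dbar v\|^2$ by \eqref{hodge}. Adding these estimates, we get $M\|v\|^2\le Q(v)$.
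\end{proof}

Now let $\Omega\subset\C^2$ be a smooth bounded pseudoconvex domain with defining function $\rho$. Let $L=\sum L_k\,\partial/\partial z_k$ be a smooth vector field near $\partial\Omega$ with $L\rho=0$ and $\sum|L_k|^2=1$. We use a theorem of Matheos (\cite{Matheos97}; see \cite[Section~2.1]{ChristFu05}): $N_1$ is compact if and only if for every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{matheos}
\|f\|^2\le\eps\big(\|Lf\|^2+\|\overline Lf\|^2\big)+C_\eps\|f\|^2_{-1},\qquad f\in C^\infty(\partial\Omega).
\end{equation}
By approximation, \eqref{matheos} extends to Lipschitz functions.

\begin{proof}[Proof of Theorem~\ref{main4}]
Sufficiency is part of Theorem~\ref{th:stable}. Suppose that $(\Theta)$ fails, so that $\mu=\mu(\partial\Omega)<\infty$ by Theorem~\ref{main2}. We show that \eqref{matheos} fails.

Choose curves $C_j$ in shrinking neighborhoods of $\partial\Omega$, and functions $\chi_j\in C_0^\infty(C_j,\R)$ with $\int\chi_j^2\,dA=1$ and $\|d\chi_j\|^2\le4\mu+1/j$. Lift the measures $\chi_j^2\,dA$ to $\C^2\times\C\mathbb P^1$ by the tangent lines. A subsequence converges to a probability measure $m$ on $\partial\Omega\times\C\mathbb P^1$. Represent lines by unit vectors $\xi$. By \eqref{stokes}, $\int H_\theta(\xi)\,dm\le\mu$ for every smooth $\theta$. Replacing $\theta$ by its complex multiples gives
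\begin{equation}\label{energy}
\Big|\int\sum_{j,k}\frac{\partial\theta_k}{\partial z_j}\xi_j\bar\xi_k\,dm\Big|^2\le4\mu\int\Big|\sum_k\theta_k\bar\xi_k\Big|^2dm .
\end{equation}

We make three choices of $\theta$. The choice $\theta=\rho\,\dbar\rho$ shows that $\xi$ is complex tangential $m$-almost everywhere. We may therefore regard $m$ as a measure on $\partial\Omega$ and take $\xi=(L_1,L_2)$. The choice $\theta=\dbar\rho$ shows that the Levi form has integral zero. So $m$ is supported in the compact set of weakly pseudoconvex points. The choice $\theta=a\sum L_k\,d\bar z_k$, with $a$ real and smooth, gives
\begin{equation}\label{fisher}
\Big|\int Xa\,dm\Big|\le C\|a\|_{L^2(m)},\qquad X=\rea L\ \text{ or }\ X=\ima L .
\end{equation}
This inequality persists, with another constant, when $m$ is multiplied by the square of a smooth cut-off function. So we may assume that $m\ne0$ has compact support in a coordinate patch of $\partial\Omega$, identified with an open subset of $\R^3$. By \eqref{fisher}, for each of the two fields $X$ there is an $h\in L^2(m)$ with $\int Xa\,dm=\int ah\,dm$ for all smooth $a$.

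Let $\phi\in C_0^\infty(\R^3)$ be real with $\int\phi^2=1$, and let $\phi_\delta=\delta^{-3/2}\phi(\cdot/\delta)$. Define the Lipschitz function
\[
f_\delta(x)=\Big(\int\phi_\delta(x-y)^2\,dm(y)\Big)^{1/2}.
\]
Then $\int f_\delta^2\,dx=m(\R^3)$. The supports of $f_\delta$ shrink to a compact set of measure zero. Hence $f_\delta\to0$ weakly, and $\|f_\delta\|_{-1}\to0$. As in Friedrichs' lemma,
\[
X(f_\delta^2)(x)=\int\big(X(x)-X(y)\big)\cdot\nabla(\phi_\delta^2)(x-y)\,dm(y)-\int\phi_\delta(x-y)^2h(y)\,dm(y).
\]
The Cauchy--Schwarz inequality gives, almost everywhere,
\[
|Xf_\delta(x)|^2\le C\int\Big(\delta^2|\nabla\phi_\delta(x-y)|^2+\phi_\delta(x-y)^2h(y)^2\Big)\,dm(y).
\]
Integrating in $x$, we find that $\|Lf_\delta\|$ and $\|\overline Lf_\delta\|$ are bounded as $\delta\to0$. Thus the functions $f_\delta$ violate \eqref{matheos} when $\eps$ is small.
\end{proof}

\begin{remark}
Theorem~\ref{main4} does not extend to $\C^3$. The domain of \cite{WYZ} has compact $N_1$ and a weakly pseudoconvex set of measure zero, while the disc in its boundary forces $\mu(\partial\Omega)<\infty$. We do not know whether Theorem~\ref{main3} holds for $n\ge3$. Lemma~\ref{lm:tube} gives the inequality $\le$ in every dimension.
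\end{remark}

\begin{thebibliography}{99}
\bibitem{Matheos97} P.~Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.
\end{thebibliography}

\end{document}
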